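# Quasidiagonal Extensions and the Universal Coefficient Theorem: A Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Universal Coefficient Theorem (UCT) is the standing hypothesis in Schochet's computation of the quasidiagonal classes in $KK_1(A,B)$. It is also assumed in the Brown–Dadarlat and Tikuisis–White–Winter theorems on the Blackadar–Kirchberg conjecture, which predicts that stably finite nuclear $C^*$-algebras are quasidiagonal. We prove an implication in the opposite direction. Let $\mathcal U$ be the universal UHF algebra.

**Theorem.** *The Blackadar–Kirchberg conjecture holds for all extensions of separable nuclear quasidiagonal $C^*$-algebras by the compact operators if and only if, for every separable nuclear $C^*$-algebra $A$, the kernel of the index map*
$$\gamma:KK_*(A,\mathcal U)\to \operatorname{Hom}(K_*(A),K_*(\mathcal U))$$
*is the closure of zero.*

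Both statements are also equivalent to an approximate surjectivity of $\gamma$. Thus the conjecture implies an approximate form of each half of the rational UCT in $K$-homology. The proof rests on an unconditional criterion: an extension by the compact operators has quasidiagonal middle algebra exactly when its class is topologically torsion. As applications, the conjecture implies rational injectivity of the Künneth map for all nuclear $C^*$-algebras and the rational classification of strongly self-absorbing $C^*$-algebras.

## 1. Introduction: Quasidiagonality and the UCT

Voiculescu asked to what extent quasidiagonality is governed by topological invariants. For extensions, Salinas [Sa] gave a first answer: the quasidiagonal classes form the closure of zero $Z_1(A,B)$ in $KK_1(A,B)$. Schochet [Sc] then computed this *fine structure subgroup*. Let $\widetilde{\mathcal N}$ be the class of separable nuclear $C^*$-algebras satisfying the UCT [RS]. For $A\in\widetilde{\mathcal N}$,
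$$Z_1(A,B)\cong \operatorname{Pext}^1_{\mathbb Z}(K_*(A),K_*(B))_0 .$$

Quasidiagonality of the middle algebra of an extension is a weaker property. It belongs to the problem of Blackadar and Kirchberg [BK, 7.3.1]:

**(BK)** *Every separable, nuclear, stably finite $C^*$-algebra is quasidiagonal.*

Brown and Dadarlat [BD, 3.4] used Schochet's theorem to show that an extension of a quasidiagonal $A\in\widetilde{\mathcal N}$ by a quasidiagonal ideal has quasidiagonal middle algebra if its index maps vanish. Moutzouris [Mo] continued this work. Tikuisis, White and Winter [TWW] proved (BK) for algebras in $\widetilde{\mathcal N}$ with a faithful trace.

In each case the UCT is assumed and quasidiagonality is deduced. The relation between the two problems is the theme of Winter's survey [Wi]; see also [GS]. Without nuclearity the $K$-homology UCT is false [Fa].

We show that a substantial part of the UCT is forced by quasidiagonality. Put $\mathcal O=\mathcal U\otimes\mathcal O_\infty$, so that $K_0(\mathcal O)=\mathbb Q$. For any $B$ let $B^{\rm seq}=\ell^\infty(B)/c_0(B)$, and let $j:B\to B^{\rm seq}$ be the constant embedding. Our main result is the following.

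**Theorem 4.1.** *The following statements are equivalent, and hence all follow from* (BK).

(a) *If $0\to\mathcal K\to E\to A\to0$ is exact, $A$ is nuclear and quasidiagonal, and $E$ is stably finite, then $E$ is quasidiagonal.*

(b) *For every nuclear $A$ and every $B\in\widetilde{\mathcal N}$,*
$$Z_*(A,B\otimes\mathcal U)=\ker\big[\gamma:KK_*(A,B\otimes\mathcal U)\to\operatorname{Hom}(K_*(A),K_*(B\otimes\mathcal U))\big].$$

(c) *If $0\to B\otimes\mathcal K\to E\to A\to0$ has vanishing index maps, $A$ is nuclear and quasidiagonal, and $B\in\widetilde{\mathcal N}$ is quasidiagonal and stably unital, then $E$ is quasidiagonal.*

(d) *For every unital nuclear $A$ and every homomorphism $\varphi:K_0(A)\to\mathbb Q$ with $\varphi[1]=1$, there is a unital embedding $\theta:A\to\mathcal O^{\rm seq}$ inducing $j_*\varphi$ on $K_0$.*

(e) *Every unital Kirchberg algebra whose unit has infinite order in $K_0$ embeds unitally in $\mathcal O^{\rm seq}$.*

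No UCT is imposed on $A$ anywhere. For $B=\mathbb C$ the UCT would say that $\gamma$ is bijective. Statement (b) is injectivity up to the closure of zero, and (d) is surjectivity up to passing to sequences. Statement (c) is the Brown–Dadarlat theorem with the UCT moved from the quotient to the ideal.

The closest precedent is [BD, 4.11], where the extension problem with quotient in $\widetilde{\mathcal N}$ is shown to be equivalent to $K_0$-embedding and Hahn–Banach properties of the ideal. Two ideas come from that paper: quasidiagonality of a well-chosen extension carries $K$-theoretic information, and tensoring with $\mathcal U$ passes from quasidiagonal extensions to quasidiagonal algebras. Here the ideal is fixed, the quotient is an arbitrary nuclear algebra, and the information obtained concerns the whole Kasparov group.

We do not settle (BK) or the UCT problem. Theorem 4.1 says nothing about torsion or about coefficients outside $\widetilde{\mathcal N}$. It also leaves open whether $Z_*(A,\mathcal U)$ vanishes. Corollary 4.2 shows that this is the only remaining gap between (a) and the rational UCT in $K$-homology.

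We use the following published facts.

**1.1.** $KK_*(A,B)$ is a pseudometrizable topological group. Put $\bar{\mathbb N}=\mathbb N\cup\{\infty\}$. Then $x_n\to x$ if and only if some $y\in KK_*(A,C(\bar{\mathbb N})\otimes B)$ has evaluations $y(n)=x_n$ and $y(\infty)=x$. This topology agrees with that of Salinas [Da1, §§3–4].

**1.2.** Let $A$ be nuclear and quasidiagonal, and let $B$ be stably unital. If an extension $\tau$ of $A$ by $B\otimes\mathcal K$ has its class in $Z_1(A,B)$, then $\tau\oplus\pi$ is a quasidiagonal extension for a suitable trivial extension $\pi$ [Sa, 4.3, 4.4].

**1.3.** Let $0\to I\to E\to A\to0$ be exact, with $I$ and $A$ stably finite. Then $E$ is stably finite if and only if $\partial K_1(A)\cap K_0(I)^+=\{0\}$ [Sp, 1.5]. For $I=\mathcal K$ this says that the index map vanishes.

**1.4.** Suspensions are quasidiagonal [Vo], and quasidiagonal algebras are stably finite.

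**1.5.** $KK$ is a triangulated category in which semisplit extensions give exact triangles, and minimal tensor products preserve exact triangles [MN]. Extensions with nuclear quotient are semisplit. A class between nuclear algebras fits into a triangle whose third term is nuclear.

**1.6.** Given a nuclear $A$ and $x\in K_0(A)$, there is a $KK$-equivalence from $A$ to a unital Kirchberg algebra that carries $x$ to the class of the unit. This is [Rø, 8.4.5], followed by passage to a corner.

**1.7.** Let $A$ be unital and nuclear, and let $B$ be unital and properly infinite, possibly nonseparable. Every class in $KK_0(A,B)$ taking $[1]$ to $[1]$ is the class of a unital embedding [Ga, Theorem A].

**1.8.** Two unital embeddings between Kirchberg algebras $A$ and $B$ are approximately unitarily equivalent if their classes differ by an element of $Z_0(A,B)$ [Da1, §5].

Section 2 fixes definitions and records four lemmas. Section 3 characterizes quasidiagonality of the middle algebra of an extension by $\mathcal K$. Theorem 4.1 is proved in Section 4. Section 5 applies it to the Künneth formula, and Section 6 to strongly self-absorbing algebras.

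All $C^*$-algebras are separable, apart from multiplier algebras, products and their quotients. Tensor products are minimal. Kasparov products are written from left to right, and a $*$-homomorphism is identified with its class. We write $\iota_B:B\to B\otimes\mathcal U$ for $b\mapsto b\otimes1$, and put $\iota=\iota_{\mathbb C}$. We identify $KK_*(A,\mathcal K)$ with $KK_*(A,\mathbb C)$ by means of a rank one projection.

## 2. Quasidiagonality and the Fine Structure Subgroup

A $C^*$-algebra $E$ is *quasidiagonal* if there are completely positive contractions $\varphi_n:E\to M_{k_n}$ such that
$$\|\varphi_n(ab)-\varphi_n(a)\varphi_n(b)\|\to0,\qquad\|\varphi_n(a)\|\to\|a\|\qquad(a,b\in E).$$
An extension $0\to I\to E\to A\to0$ is *quasidiagonal* if $I$ has an approximate unit of projections that is quasicentral in $E$. An algebra $B$ is *stably unital* if $B\otimes\mathcal K$ has an approximate unit of projections. We write $Z$ for $Z_*(A,B)$ when the variables are clear.

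**Lemma 2.1.**

1. *The sequences converging to $0$ in $KK_*(A,B)$ are exactly the sequences $y(n)$ with $y\in KK_*(A,c_0(B))$. If all $y(n)$ equal $x$, then $x\in Z$.*
2. *Kasparov products with fixed classes, and the maps $x\mapsto x\otimes1_D$, carry $Z$ into $Z$.*
3. *$Z\subseteq\ker\gamma$.*

*Proof.* The first assertion of (1) follows from 1.1 and the split exact sequence $0\to c_0(B)\to C(\bar{\mathbb N})\otimes B\to B\to0$. In a topological group, the constant sequence $x$ converges to $0$ exactly when $x$ lies in the closure of zero.

By 1.1, $x\in Z$ exactly when there is a class $y$ with $y(n)=0$ for all $n$ and $y(\infty)=x$. The operations in (2) can be applied to $y$, which proves (2). For (3), the evaluations of any element of $K_*(C(\bar{\mathbb N})\otimes B)$ are eventually equal to its evaluation at $\infty$. ∎

**Lemma 2.2.** *For $x\in KK_*(A,B)$, we have $x\cdot\iota_B\in Z$ if and only if $x\otimes1_{\mathcal U}\in Z$.*

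*Proof.* We have
$$x\cdot\iota_B=\iota_A\cdot(x\otimes1_{\mathcal U}),\qquad (x\cdot\iota_B)\otimes1_{\mathcal U}=(x\otimes1_{\mathcal U})\cdot(\iota_B\otimes1_{\mathcal U}).$$
The class $\iota_B\otimes1_{\mathcal U}$ is invertible, because both coordinate embeddings $\mathcal U\to\mathcal U\otimes\mathcal U$ are $KK$-equivalences. Apply Lemma 2.1(2). ∎

The next lemma is the argument of [BD, 3.4] with the UCT removed from its statement.

**Lemma 2.3.** *Let $A$ be nuclear and quasidiagonal, and let $B$ be quasidiagonal and stably unital. Suppose that $0\to B\otimes\mathcal K\to E\to A\to0$ has class $\tau$ and that $\tau\cdot\iota_B\in Z_1(A,B\otimes\mathcal U)$. Then $E$ is quasidiagonal.*

*Proof.* Write $E$ as the pullback algebra of pairs $(m,a)\in\mathcal M(B\otimes\mathcal K)\oplus A$. The map $m\mapsto m\otimes1$ produces an extension of $A$ by $I=B\otimes\mathcal K\otimes\mathcal U$ with class $\tau\cdot\iota_B$. By 1.2, its sum with some trivial extension, given by $\pi:A\to\mathcal M(I)$, is a quasidiagonal extension
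$$0\to I\to E'\xrightarrow{\ q\ }A\to0 .$$
The map $(m,a)\mapsto((m\otimes1)\oplus\pi(a),a)$ embeds $E$ in $E'$.

Let $(p_n)$ be an approximate unit of projections in $I$ that is quasicentral in $E'$. The maps $e\mapsto(p_nep_n,q(e))$ from $E'$ to $I\oplus A$ are completely positive contractions, and they are asymptotically multiplicative. They are also asymptotically isometric, since $\|(1-p_n)e(1-p_n)\|\to\|q(e)\|$. As $I\oplus A$ is quasidiagonal, so are $E'$ and $E$. ∎

**Lemma 2.4.** *If $A$ is nuclear and $x\in Z_0(A,\mathcal O)$, then $x\cdot j=0$ in $KK_0(A,\mathcal O^{\rm seq})$.*

*Proof.* By 1.6 we may assume that $A$ is a unital Kirchberg algebra with $[1]=0$. Choose a nonzero projection $p\in\mathcal O$ with $[p]=0$, and put $B=p\mathcal Op$. The inclusion $B\subseteq\mathcal O$ is a $KK$-equivalence, so $x$ comes from some $x_0\in Z_0(A,B)$.

By 1.7, the classes $x_0$ and $0$ are represented by unital embeddings $A\to B$. By 1.8 these embeddings are approximately unitarily equivalent, so they become unitarily equivalent in $B^{\rm seq}$. Hence $x_0$ vanishes in $KK_0(A,B^{\rm seq})$, and therefore in $KK_0(A,\mathcal O^{\rm seq})$. ∎

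## 3. Quasidiagonality and Topological Torsion

An element $\tau$ of a topological abelian group is *topologically torsion* if $r_n\tau\to0$ for some sequence of positive integers $r_n$. Salinas's theorem decides when an extension is quasidiagonal. The following theorem decides when its middle algebra is.

**Theorem 3.1.** *Let $A$ be nuclear and quasidiagonal, and let $0\to\mathcal K\to E\to A\to0$ have class $\tau\in KK_1(A,\mathbb C)$. The following are equivalent.*

1. *$E$ is quasidiagonal.*
2. *$\tau$ is topologically torsion.*
3. *$\tau\cdot\iota\in Z_1(A,\mathcal U)$.*

*Proof.* (1)⇒(2). Choose maps $\varphi_n:E\to M_{k_n}$ as in the definition of quasidiagonality. Put $I=\bigoplus_nM_{k_n}$ and
$$F=\Big\{(a,m)\in E\oplus\prod_nM_{k_n}\ :\ \|m_n-\varphi_n(a)\|\to0\Big\}.$$
Asymptotic multiplicativity makes $F$ a $C^*$-algebra, and it is an extension of $E$ by $I$. Let $J\subseteq F$ be the preimage of $\mathcal K$. We obtain semisplit extensions
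$$0\to I\xrightarrow{\ i\ }J\xrightarrow{\ q\ }\mathcal K\to0,\qquad 0\to J\to F\to A\to0 .$$
Let $\zeta\in KK_1(A,J)$ be the class of the second. By naturality, $\zeta\cdot q=\tau$.

Fix a rank one projection $e\in\mathcal K$. There are projections $p_n\in M_{k_n}$ with $\|p_n-\varphi_n(e)\|\to0$. Since $\|\varphi_n(e)\|\to1$, we may assume that each $p_n$ has rank $r_n\ge1$, after discarding finitely many indices at the outset. Define $s:\mathbb C\to J$ by $s(1)=(e,(p_n))$. Then $(\zeta-\tau\cdot s)\cdot q=0$. By exactness,
$$\zeta=\tau\cdot s+\eta\cdot i\qquad\text{for some }\eta\in KK_1(A,I).\tag{3.2}$$

The class $\zeta$ vanishes in $KK_1(A,F)$, by the six-term sequence of its own extension. The $n$th coordinate map $J\to M_{k_n}$ extends to $F$, so it annihilates $\zeta$. Applying it to (3.2) gives
$$0=r_n\tau+\eta(n)\qquad\text{in }KK_1(A,M_{k_n})=KK_1(A,\mathbb C).$$
The algebra $I$ is Morita equivalent to $c_0$, compatibly with the coordinate maps. So $\eta(n)\to0$ by Lemma 2.1(1), and hence $r_n\tau\to0$.

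(2)⇒(3). By Lemma 2.1(1) there is $\eta\in KK_1(A,c_0)$ with $\eta(n)=r_n\tau$. Let $\lambda:c_0\to c_0(\mathcal U)$ send the $n$th minimal projection to a projection of trace $1/r_n$ in the $n$th copy of $\mathcal U$. Since $KK_0(\mathbb C,\mathcal U)=\mathbb Q$, every coordinate of $\eta\cdot\lambda$ equals $\tau\cdot\iota$. Lemma 2.1(1) gives (3).

(3)⇒(1) is Lemma 2.3 with $B=\mathbb C$. ∎

**Corollary 3.3.** *For $A$ nuclear and quasidiagonal, the classes in $KK_1(A,\mathbb C)$ with quasidiagonal middle algebra form a closed subgroup.*

*Proof.* They form the preimage of $Z_1(A,\mathcal U)$ under a continuous homomorphism. ∎

**Remark 3.4.** If $A\in\widetilde{\mathcal N}$, then $\gamma$ is injective on $KK_1(A,\mathcal U)$. Condition (3) then says that $\gamma(\tau)=0$, and we recover [BD, 3.4] for the ideal $\mathcal K$. Theorem 3.1 thus gives a topological meaning to the distinction drawn in [Sc, 7.4] between the algebra and its representation. The representation is quasidiagonal when $\tau$ is arbitrarily close to zero. The algebra is quasidiagonal when positive multiples of $\tau$ come arbitrarily close to zero.

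## 4. From Quasidiagonality to the UCT

**Theorem 4.1.** *Statements* (a)–(e) *of the introduction are equivalent.*

*Proof.* We prove (a)⇒(b)⇒(c)⇒(a) and (b)⇒(d)⇒(e)⇒(a).

**(a)⇒(b).** One inclusion is Lemma 2.1(3). We prove the other in three steps.

*Step 1. If $A$ is nuclear and $\tau\in KK_1(A,\mathbb C)$ has $\gamma(\tau)=0$, then $\tau\cdot\iota\in Z$.*

By Bott periodicity and Lemma 2.1(2), we may replace $A$ by its double suspension. Then $A$ is quasidiagonal by 1.4. Represent $\tau$ by an extension $0\to\mathcal K\to E\to A\to0$. Its index map vanishes, so $E$ is stably finite by 1.3. By (a), $E$ is quasidiagonal. Theorem 3.1 gives $\tau\cdot\iota\in Z$.

*Step 2. If $A$ is nuclear and $\xi\in KK_*(A,\mathcal U)$ has $\gamma(\xi)=0$, then $\xi\in Z$.*

After suspending $A$ if necessary, assume that $\xi$ is odd. Represent it by an extension $0\to\mathcal U\otimes\mathcal K\to E\to A\to0$. Let $i:\mathcal U\to E$ be a corner embedding into the ideal. Since $\gamma(\xi)=0$, the map $i_*$ is injective.

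Complete $\iota\cdot i:\mathbb C\to E$ to an exact triangle with nuclear third term $A_1$ and connecting class $\tau$. The axioms of a triangulated category provide $g\in KK_0(A_1,A)$ and a morphism of triangles
$$\begin{array}{ccccccc}
\mathbb C&\longrightarrow&E&\longrightarrow&A_1&\xrightarrow{\ \tau\ }&\mathbb C[1]\\
{\scriptstyle\iota}\downarrow&&\|&&{\scriptstyle g}\downarrow&&\downarrow{\scriptstyle\iota}\\
\mathcal U&\xrightarrow{\ i\ }&E&\longrightarrow&A&\xrightarrow{\ \xi\ }&\mathcal U[1].
\end{array}$$
Here $[1]$ denotes the shift, and the sign of $\xi$ is immaterial.

The map $\mathbb C\to E$ is injective on $K$-theory, so $\gamma(\tau)=0$. By Step 1,
$$g\cdot\xi=\tau\cdot\iota\in Z .$$
Tensor the diagram with $\mathcal U$. The first two vertical arrows become invertible, and hence so does $g\otimes1_{\mathcal U}$. Lemma 2.1(2) now gives $\xi\otimes1_{\mathcal U}\in Z$. By Lemma 2.2, $\xi\cdot\iota_{\mathcal U}\in Z$. Since $\iota_{\mathcal U}$ is invertible, $\xi\in Z$.

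*Step 3. General coefficients.*

Let $B\in\widetilde{\mathcal N}$. The $K$-groups of $B\otimes\mathcal U$ are countable rational vector spaces. By the UCT, $B\otimes\mathcal U$ is therefore $KK$-equivalent to a countable direct sum $C=\bigoplus_kC_k$, where each $C_k$ is $\mathcal U$ or $S\mathcal U$.

Let $\xi\in KK_*(A,C)$ have $\gamma(\xi)=0$, and let $P_n:C\to C$ be the projection onto the first $n$ summands. The class $\xi\cdot P_n$ is a finite sum of images of classes in the groups $KK_*(A,C_k)$, each with zero index. So $\xi\cdot P_n\in Z$ by Step 2.

The maps $P_n$ converge pointwise to the identity. Together with the identity they define a $*$-homomorphism $C\to C(\bar{\mathbb N})\otimes C$. By 1.1, $\xi\cdot P_n\to\xi$. Since $Z$ is closed, $\xi\in Z$.

**(b)⇒(c).** If the class $\tau$ of the extension has $\gamma(\tau)=0$, then $\gamma(\tau\cdot\iota_B)=0$. By (b), $\tau\cdot\iota_B\in Z$, and Lemma 2.3 applies.

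**(c)⇒(a).** By 1.3 the index maps vanish. Apply (c) with $B=\mathbb C$.

**(b)⇒(d).** Choose $C\in\widetilde{\mathcal N}$ with $K_*(C)\cong K_*(A)$. By the UCT for $C$, this isomorphism is induced by a class $x\in KK_0(C,A)$. Complete $x$ to an exact triangle
$$A'\xrightarrow{\ \xi\ }C\xrightarrow{\ x\ }A\longrightarrow A'[1]$$
with $A'$ nuclear. Then $K_*(A')=0$.

Again by the UCT for $C$, there is $y\in KK_0(C,\mathcal O)$ inducing $\varphi\circ x_*$ on $K_0$. The class $\xi\cdot y$ has zero index because $K_*(A')=0$. Statement (b), with $B=\mathcal O_\infty$, shows that $\xi\cdot y\in Z_0(A',\mathcal O)$. By Lemma 2.4,
$$\xi\cdot y\cdot j=0 .$$
Exactness gives $\alpha\in KK_0(A,\mathcal O^{\rm seq})$ with $x\cdot\alpha=y\cdot j$. Since $x_*$ is bijective, $\alpha$ induces $j_*\varphi$ on $K_0$. In particular $\alpha_*[1]=[1]$. The algebra $\mathcal O^{\rm seq}$ is properly infinite, so $\alpha$ is the class of a unital embedding by 1.7.

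**(d)⇒(e).** If $[1]$ has infinite order, then divisibility of $\mathbb Q$ provides a homomorphism $\varphi$ with $\varphi[1]=1$.

**(e)⇒(a).** Let $0\to\mathcal K\to E\to A\to0$ be as in (a), with class $\tau$. Let $e\in\mathcal K$ be a rank one projection. By 1.3 the index map vanishes, so $[e]$ has infinite order in $K_0(E)$.

By 1.6 there is a $KK$-equivalence from $E$ to a unital Kirchberg algebra $D$ carrying $[e]$ to $[1_D]$. The class of an extension vanishes in its middle algebra, so $\tau\cdot[e]=0$ in $KK_1(A,E)$. Hence
$$\tau\cdot[1_D]=0\qquad\text{in }KK_1(A,D).$$

By (e), we may regard $D$ as a unital subalgebra of $\mathcal O^{\rm seq}$. Its preimage $F\subseteq\ell^\infty(\mathcal O)$ is unital and fits into a semisplit extension
$$0\to c_0(\mathcal O)\to F\to D\to0 .$$
The class $\tau\cdot[1_F]$ maps to zero in $KK_1(A,D)$, so it comes from some $\eta\in KK_1(A,c_0(\mathcal O))$. The coordinate maps $F\to\mathcal O$ are unital. Therefore $\eta(n)=\tau\cdot[1_{\mathcal O}]$ for every $n$.

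By Lemma 2.1(1), $\tau\cdot[1_{\mathcal O}]\in Z$. The unital inclusion $\mathcal U\subseteq\mathcal O$ is a $KK$-equivalence, so $\tau\cdot\iota\in Z$. By Theorem 3.1, $E$ is quasidiagonal. ∎

The rational UCT in $K$-homology now splits into a quasidiagonality statement and a statement about the fine structure subgroup.

**Corollary 4.2.** *The following are equivalent.*

1. *The map $\gamma:KK_*(A,\mathcal U)\to\operatorname{Hom}(K_*(A),K_*(\mathcal U))$ is bijective for every nuclear $A$.*
2. *Statement* (a) *holds, and $Z_*(A,\mathcal U)=0$ for every nuclear $A$.*

*Proof.* Assume (1). Then $Z_*(A,\mathcal U)=0$ by Lemma 2.1(3). For an extension as in (a), 1.3 gives $\gamma(\tau\cdot\iota)=0$. So $\tau\cdot\iota=0$, and $E$ is quasidiagonal by Theorem 3.1.

Assume (2). By (b), $KK_*(A',\mathcal U)=0$ whenever $A'$ is nuclear and $K_*(A')=0$. Given $A$, take the triangle $A'\to C\to A$ from the proof of (b)⇒(d). The class $x$ induces isomorphisms on $K$-theory and on $KK_*(\,\cdot\,,\mathcal U)$. The map $\gamma$ is bijective for $C$, since $K_*(\mathcal U)$ is divisible. Hence it is bijective for $A$. ∎

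## 5. The Künneth Map

If $A\in\widetilde{\mathcal N}$, the external product
$$\alpha:K_*(A)\otimes K_*(B)\to K_*(A\otimes B)$$
is injective. Quasidiagonality gives the rational version of this for all nuclear $A$.

**Theorem 5.1.** *Assume* (a). *If $A$ is nuclear and $B$ is arbitrary, then $\alpha\otimes\mathbb Q$ is injective.*

*Proof.* Write an element of the kernel as $\sum_{k=1}^rx_k\otimes y_k$. Here the $x_k\in K_*(A)$ are homogeneous and linearly independent over $\mathbb Z$, and $y_k\in K_*(B)\otimes\mathbb Q=K_*(\mathcal U\otimes B)$.

Let $C=\bigoplus_{k=1}^rC_k$, where $C_k$ is $\mathbb C$ or $S\mathbb C$ according to the parity of $x_k$. The $x_k$ define a class $x\in KK_0(C,A)$ that is injective on $K$-theory. Complete it to an exact triangle
$$A'\xrightarrow{\ \xi\ }C\xrightarrow{\ x\ }A\longrightarrow A'[1]$$
with $A'$ nuclear. Then $\gamma(\xi)=0$, so $\xi\cdot\iota_C\in Z$ by (b). By Lemmas 2.2 and 2.1, the class $\xi\otimes1_{\mathcal U\otimes B}$ lies in $Z$ and induces zero on $K$-theory.

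Tensor the triangle with $\mathcal U\otimes B$. Exactness shows that
$$K_*(C\otimes\mathcal U\otimes B)\longrightarrow K_*(A\otimes\mathcal U\otimes B)$$
is injective. This map sends $(y_k)$ to $\sum_k\alpha(x_k\otimes y_k)=0$. Hence all $y_k$ vanish. ∎

**Corollary 5.2.** *Suppose that two unital nuclear $C^*$-algebras have units of infinite order in $K_0$, while the unit of their tensor product has finite order. Then there is a stably finite nuclear $C^*$-algebra that is not quasidiagonal. It can be chosen to be an extension of a quasidiagonal algebra by $\mathcal K$.* ∎

## 6. Strongly Self-Absorbing Algebras

For algebras with enough symmetry, the approximate statements of Theorem 4.1 yield the exact rational UCT. A unital algebra $D$ has *approximately inner half-flip* if its two coordinate embeddings into $D\otimes D$ are approximately unitarily equivalent. Such an algebra is simple and nuclear [TW, §1]. Strongly self-absorbing algebras are examples.

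**Theorem 6.1.** *Assume* (a). *Let $D$ be unital with approximately inner half-flip, and suppose that $[1_D]$ has infinite order. Then $D\otimes\mathcal U$ is $KK$-equivalent to $\mathcal U$. In particular it satisfies the UCT.*

*Proof.* Put $D'=D\otimes\mathcal O$. This is a unital Kirchberg algebra with approximately inner half-flip. It is $KK$-equivalent to $D\otimes\mathcal U$, and its unit has infinite order. By (e) there is a unital embedding $\theta:D'\to\mathcal O^{\rm seq}$. Since $D'$ is nuclear, we obtain a unital $*$-homomorphism
$$\mathrm{id}\otimes\theta:D'\otimes D'\to(D'\otimes\mathcal O)^{\rm seq}.$$

Fix a finite set $G\subseteq D'$ and $\varepsilon>0$. Choose a unitary $u\in D'\otimes D'$ with
$$\|u(1\otimes a)u^*-a\otimes1\|<\varepsilon\qquad(a\in G).$$
Lift $(\mathrm{id}\otimes\theta)(u)$ to a sequence of unitaries $u_n\in D'\otimes\mathcal O$. For large $n$, each $a\otimes1$ with $a\in G$ lies within $\varepsilon$ of the subalgebra $u_n(1\otimes\mathcal O)u_n^*$.

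The algebra $D'$ absorbs the strongly self-absorbing algebra $\mathcal O$. So the map $a\mapsto a\otimes1$ is approximately unitarily equivalent to an isomorphism $D'\to D'\otimes\mathcal O$ [TW, 2.2]. It follows that every finite subset of $D'$ is approximately contained in a unital copy of $\mathcal O$.

A nuclear algebra that is locally approximated by subalgebras in $\widetilde{\mathcal N}$ lies in $\widetilde{\mathcal N}$ [Da2, 1.1]. Thus $D'\in\widetilde{\mathcal N}$. Moreover, every $K$-theory class of $D'$ comes from one of these copies of $\mathcal O$. Hence $K_1(D')=0$ and $K_0(D')=\mathbb Q\cdot[1]\cong\mathbb Q$. The UCT gives the asserted equivalence. ∎

**Corollary 6.2.** *Assume* (a). *If $D$ is strongly self-absorbing, then $D\otimes\mathcal U$ is isomorphic to $\mathcal U$, to $\mathcal U\otimes\mathcal O_\infty$, or to $\mathcal O_2$.*

*Proof.* The algebra $D\otimes\mathcal U$ is strongly self-absorbing. If $[1_D]$ has infinite order, then $D\otimes\mathcal U$ satisfies the UCT and has $K_0=\mathbb Q$, by Theorem 6.1. The list of strongly self-absorbing algebras satisfying the UCT [TWW, 6.7] leaves only $\mathcal U$ and $\mathcal U\otimes\mathcal O_\infty$.

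If $[1_D]$ has finite order, then $[1]=0$ in $K_0(D\otimes\mathcal U)$. So $D\otimes\mathcal U$ is not stably finite, and it is therefore purely infinite [TW, 1.7]. It then contains $\mathcal O_2$ unitally. Being strongly self-absorbing, it absorbs $\mathcal O_2$ [TW, §2]. By Kirchberg's absorption theorem [Rø, 7.1.2] it is isomorphic to $\mathcal O_2$. ∎

For finite $D$ it is already known that quasidiagonality of $D$ gives $D\otimes\mathcal U\cong\mathcal U$; see [Wi]. Corollary 6.2 shows that (BK), a conjecture about stably finite algebras, also determines the purely infinite strongly self-absorbing algebras up to tensoring with $\mathcal U$.
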